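\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{cite,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\THB}{\mathrm{TH}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Colored-Gaussian Multiple Descriptions for Arbitrary Receivers: The Lov\'asz Theta Body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two descriptions of a Gaussian source can jointly attain Shannon's rate-distortion function (RDF) while each of them recovers about half of the source energy. We determine what replaces ``one half'' when there are $K$ descriptions and every member of an arbitrary family of overlapping subsets must attain the RDF. At high resolution, the distortions achievable at all $2^K-1$ receivers are described exactly by the Lov\'asz theta body of an explicit graph. The converse holds at every resolution. If the subsets are the edges of a graph $G$, the largest energy fraction that every single description can recover tends to $1/\vartheta(\bar G)$. The theta function is thus the exact answer to a classical source coding problem. For graphs we also treat positive excess rate. A converse based on resampling the source determines the high-resolution rate, in terms of the vector chromatic number, to within $0.098$ bit for every graph, and to within $0.037$ bit for the triangle.
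\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{n} multiple-description (MD) coding, a source is encoded into $K$ messages, and a receiver reconstructs it from whichever subset arrives \cite{egc,ozarow}. A receiver has \emph{no excess rate} if it attains the RDF at the sum of the rates that it receives. The question is how well the other receivers can be served once some receivers have this privilege, and how much rate it costs to serve them better.

For two descriptions, the quadratic Gaussian problem was solved by Ozarow \cite{ozarow} for white sources and by Chen, Tian and Diggavi \cite{ctd} for colored ones. {\O}stergaard, Kochman and Zamir \cite{okz} found the optimal symmetric spectra and a time-domain realization. For general memoryless sources, Ahlswede \cite{ahlswede} solved the two-description problem without excess rate, after Berger and Zhang \cite{bz} had treated the binary case. With excess rate, even the best known inner bound is not always tight \cite{brolin}.

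For $K\ge3$, the exact Gaussian results concern nested or symmetric families of receivers \cite{wv1,wv2,chen,ssc,xcw}. General inner bounds are given in \cite{vkg,ppr}, and the symmetric rate is known to within $0.92$ bit \cite{tmd}. The work closest to ours is that of Tian and Chen \cite{tianchen}, who constructed codes with three descriptions in which no pair has excess rate. Ahmed and Wagner \cite{ahmed} studied the symmetric problem without excess rate under erasure distortion.

In the first part of this paper, we let an \emph{arbitrary} family of receivers have no excess rate, and find the high-resolution distortion region of all receivers (Theorem~\ref{thm:main} and Corollary~\ref{cor:limit}). It is given by a semidefinite program, namely by the theta body \cite{lovasz,gls} of a graph built from the family. Lov\'asz introduced $\vartheta$ as an upper bound on zero-error capacity, and it is an exact capacity in a quantum model with no-signalling assistance \cite{duan}. Here it is exact in an ordinary rate-distortion problem.

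The proof has two ingredients. For the converse, we show that descriptions without excess rate induce an orthogonal decomposition of the source in the sense of Hoeffding \cite{hoeffding}, although they are independent only up to $o(n)$ nats. For achievability, we realize any such decomposition by Gaussian variables, secret-share each component among the descriptions that should reveal it, and attach the shares to the codewords of one optimal quantizer.

In the second part, we allow excess rate, for receivers that are the vertices and edges of a graph. Ozarow's converse adds independent noise to the source. We instead resample the source conditionally on one description. This detects the conflict between overlapping pairs, and it nearly determines the high-resolution rate for every graph (Theorem~\ref{thm:excess}). We do not determine the exact constant in this second problem, nor the exact boundary of the first at a fixed finite resolution.

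Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:test} gives the coding theorem used in both parts. Section~\ref{sec:main} finds the region without excess rate, and Section~\ref{sec:excess} treats excess rate. Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}
\subsection{Stationary Gaussian Sources}
The source is a zero-mean stationary Gaussian process with variance $\sigma^2$ and spectrum $S_X$, where $0<s_{\min}\le S_X\le s_{\max}<\infty$. Logarithms are natural. For a continuous function $f$, put
\[
\bar f=\frac1{2\pi}\int_{-\pi}^{\pi}f\big(S_X(e^{j\omega})\big)\,d\omega .
\]
The entropy power is $P_e=\exp(\overline{\log})$. Let $X\in\mathbb R^n$ be a source block. The eigenvalues $\lambda_1,\dots,\lambda_n$ of its covariance lie in $[s_{\min},s_{\max}]$, and $\frac1n\sum_tf(\lambda_t)\to\bar f$ by Szeg\H{o}'s theorem. For $D\le s_{\min}$, the RDF is $R(D)=\frac12\log(P_e/D)$.

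For random vectors in $\mathbb R^n$ we write $\ip UV=\frac1n\E[U^{\mathsf T}V]$, $\|U\|^2=\ip UU$, and $\mmse(U|J)=\|U-\E[U|J]\|^2$. Since $h(X)\ge\frac n2\log(2\pi eP_e)$, every estimate $\hat X$ computed from a variable $J$ satisfies
\begin{equation}\label{eq:slb}
I(X;J)\ge\frac n2\log\frac{P_e}{\|X-\hat X\|^2}.
\end{equation}

\subsection{MD Coding}
A code consists of finitely valued functions $M_1,\dots,M_K$ of $X$. Each nonempty $A\subseteq\{1,\dots,K\}$ is a \emph{receiver}, which observes $M_A=(M_i)_{i\in A}$. Rates $(R_i)$ and distortions $(D_A)$ are \emph{achievable} if there are codes in which, as $n\to\infty$, each $M_i$ takes at most $e^{n(R_i+o(1))}$ values and $\mmse(X|M_A)\le D_A+o(1)$ for all $A$.

Fix a nonempty family $\T$ of receivers. We say that there is \emph{no excess rate on $\T$} if
\begin{equation}\label{eq:noexcess}
0<D_T<s_{\min}\quad\text{and}\quad\sum_{i\in T}R_i=R(D_T)\qquad\text{for all }T\in\T .
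\end{equation}
For a white source $s_{\min}=\sigma^2$, so this covers all resolutions.

\subsection{The Theta Body and Vector Colorings}
The \emph{theta body} $\THB(G)$ of a graph $G$ is the set of all $x=(x_v)$, indexed by the vertices, for which there are Euclidean vectors $c$ and $w_v$ with
\begin{equation}\label{eq:th}
|c|=1,\qquad c\cdot w_v=|w_v|^2=x_v,\qquad w_u\cdot w_v=0\ \text{ for adjacent }u,v .
\end{equation}
These are linear conditions on a Gram matrix, and $\THB(G)$ is compact and convex. With $\bar G$ the complement of $G$, we have \cite{lovasz,gls,knuth}
\begin{equation}\label{eq:theta}
\max_{x\in\THB(G)}\sum_vx_v=\vartheta(G),\qquad
\max_{x\in\THB(G)}\min_vx_v=\frac1{\vartheta(\bar G)} .
\end{equation}

If $G$ has an edge, its \emph{vector chromatic number} $\chi_v$ \cite{kms} is the least $\chi\ge2$ for which there are unit vectors $z_i$ with $z_i\cdot z_j\le-1/(\chi-1)$ on all edges. By Galtman \cite{galtman} (see also \cite{bilu}),
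\begin{equation}\label{eq:hoffman}
\chi_v=1+\max_\Omega\frac{\lambda_{\max}(\Omega)}{|\lambda_{\min}(\Omega)|},
\end{equation}
where $\Omega$ ranges over the nonzero symmetric matrices with nonnegative entries supported on the edges.

\section{A Test Channel in Spectral Form}\label{sec:test}
A \emph{scalar test channel} is a joint distribution of $(Z,W_1,\dots,W_K)$, where $Z$ is standard Gaussian and each $W_i$ is finitely valued. Its \emph{gain} and \emph{redundancy} at receiver $A$ are
\[
g_A=\E\big[(\E[Z|W_A])^2\big],\qquad \Gamma_A=\sum_{i\in A}H(W_i)-H(W_A).
\]
We use one such channel for each spectral level $\lambda$.

\begin{proposition}[Achievable rates]\label{prop:code}
Let $0<D_0<s_{\min}$. Assign to each $\lambda\in[s_{\min},s_{\max}]$ one of finitely many scalar test channels. Suppose that, for all $i$, all $T\in\T$ and all $A$, the channel assigned to $\lambda$ satisfies
\[
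H(W_i)\le R_i,\qquad \Gamma_T\le e_T(\lambda),\qquad \lambda-(\lambda-D_0)g_A\le d_A(\lambda),
\]
where $e_T$ and $d_A$ are continuous. If $\sum_{i\in T}R_i\ge R(D_0)+\bar e_T$ for all $T\in\T$, then the rates $(R_i)$ are achievable with $D_T=D_0$ for $T\in\T$ and $D_A=\bar d_A$ for $A\notin\T$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:code}.
\end{IEEEproof}

The code combines the binning of \cite{ppr} with a systematic part, in the spirit of \cite{tianchen}. The variable $Z$ is a normalized sample of a fine codeword, and the $W_i$ are labels attached to that codeword. Every label therefore helps to identify the codeword, even if it says little about the source. Only dependence \emph{within} a member of $\T$ costs rate. The full tuple $(W_1,\dots,W_K)$ may be strongly dependent.

\section{The Distortion Region without Excess Rate}\label{sec:main}
\subsection{Pairs of Descriptions}
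To motivate the result, let $\T$ be the edge set of a graph $G$. By \eqref{eq:slb} and \eqref{eq:noexcess}, adjacent descriptions are nearly independent. If they were exactly independent, the vectors $c=X/\sigma$ and $w_i=\E[X|M_i]/\sigma$ would satisfy \eqref{eq:th}. In the other direction, any solution of \eqref{eq:th} can be realized by jointly Gaussian variables, for which orthogonality means independence. Quantizing these variables gives a test channel with zero redundancy on the edges.

When the members of $\T$ are larger, a set of descriptions can reveal something that none of its proper subsets reveals. We then need one vector for each such set.

\subsection{Arbitrary Receivers}
\begin{definition}[Face graph]
A \emph{face} is a nonempty subset of a member of $\T$. The graph $G_\T$ has the faces as vertices. Two distinct faces are adjacent if their union is a face. For $x\in\THB(G_\T)$ and a receiver $A$, put
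\[
x[A]=\begin{cases}\sum_{\emptyset\ne F\subseteq A}x_F,&\text{if $A$ is a face},\\ 1,&\text{otherwise}.\end{cases}
\]
\end{definition}

Let $\varepsilon_q$ be the mean-squared error of quantizing a standard Gaussian variable into $q$ equiprobable intervals, with centroid reconstruction. Then $\varepsilon_q\to0$ as $q\to\infty$.

\begin{theorem}[Theta-body form of the MD region]\label{thm:main}
Let $K$ and $\T$ be arbitrary.
\begin{enumerate}
\item[(a)] If $(R_i)$, $(D_A)$ are achievable with no excess rate on $\T$, then some $x\in\THB(G_\T)$ satisfies
\begin{equation}\label{eq:outer}
D_A\ge\sigma^2\big(1-x[A]\big)\qquad\text{for all }A .
\end{equation}
\item[(b)] Let $x\in\THB(G_\T)$, $q\ge2$ and $0<D_0<s_{\min}$. Suppose that $R_i\ge2^{K-1}\log q$ for all $i$, and that $\sum_{i\in T}R_i=R(D_0)$ for all $T\in\T$. Then these rates are achievable with $D_T=D_0$ for $T\in\T$ and
\begin{equation}\label{eq:inner}
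D_A=\sigma^2-(1-\varepsilon_q)(\sigma^2-D_0)\,x[A]\qquad\text{for }A\notin\T .
\end{equation}
\end{enumerate}
\end{theorem}

The difficulty in (a) is that $o(n)$ nats of dependence can change a conditional mean completely, as happens at the decoding threshold of a good code. The following lemma removes this difficulty.

\begin{lemma}[Limiting estimates]\label{lem:orth}
Under the hypothesis of (a), there are a unit vector $c$ and vectors $\alpha_A$, indexed by the faces and the empty set, such that $\alpha_\emptyset=0$ and
\begin{align}
c\cdot\alpha_A&=|\alpha_A|^2\ge1-D_A/\sigma^2&&\text{for each face }A,\label{eq:l1}\\
\alpha_A\cdot\alpha_B&=|\alpha_{A\cap B}|^2&&\text{whenever $A\cup B$ is a face}.\label{eq:l2}
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:orth}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
(a) For a face $F$, define
\[
w_F=\sum_{A\subseteq F}(-1)^{|F\setminus A|}\alpha_A,\qquad
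x_F=\sum_{A\subseteq F}(-1)^{|F\setminus A|}|\alpha_A|^2 .
\]
By \eqref{eq:l1}, $c\cdot w_F=x_F$. By M\"obius inversion, $|\alpha_A|^2=\sum_{\emptyset\ne E\subseteq A}x_E$. Suppose that $F\cup F'$ is a face. For $A\subseteq F$ and $B\subseteq F'$, equation \eqref{eq:l2} reads
\[
\alpha_A\cdot\alpha_B=\sum_Ex_E\,\mathbf 1\{E\subseteq A\}\,\mathbf 1\{E\subseteq B\},
\]
where the sum is over faces. Since $\sum_{A\subseteq F}(-1)^{|F\setminus A|}\mathbf 1\{E\subseteq A\}=\mathbf 1\{E=F\}$, it follows that $w_F\cdot w_{F'}=x_F\mathbf 1\{F=F'\}$. Hence $x\in\THB(G_\T)$. Now \eqref{eq:l1} gives \eqref{eq:outer} for faces, and for other receivers \eqref{eq:outer} is trivial.

(b) Let $c$ and $w_F$ satisfy \eqref{eq:th} for $x$. Define a unit vector $u_F$ for every nonempty $F\subseteq\{1,\dots,K\}$ as follows. If $F$ is a face with $w_F\ne0$, let $u_F=w_F/|w_F|$. If $F$ is a face with $w_F=0$, take a new direction orthogonal to all the other vectors. In both cases $c\cdot u_F=\sqrt{x_F}$. If $F$ is not a face, let $u_F=c$.

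Let $\xi$ be a standard Gaussian vector, $Z=c\cdot\xi$, and $U_F=u_F\cdot\xi$. Let $Q_F\in\mathbb Z_q$ be the index of the equiprobable interval containing $U_F$. Given $\xi$, and independently for different $F$, draw \emph{shares} $(s_{F,i})_{i\in F}$ uniformly from the solutions of
\[
\sum_{i\in F}s_{F,i}=Q_F\pmod q .
\]
Put $W_i=(s_{F,i})_{F\ni i}$. Then $H(W_i)\le2^{K-1}\log q\le R_i$.

Fix $T\in\T$. Its nonempty subsets are pairwise adjacent in $G_\T$, so the $Q_F$ with $F\subseteq T$ are independent and uniform. All shares of these $Q_F$ are therefore independent and uniform. If $F\not\subseteq T$, then $T$ holds only a proper subset of the shares of $Q_F$. These shares are independent and uniform, even given $\xi$ and the shares of all other sets. Thus the $W_i$ with $i\in T$ are independent, and $\Gamma_T=0$.

Receiver $A$ can compute $\hat U_F=\E[U_F|Q_F]$ for every $F\subseteq A$. This variable has variance $1-\varepsilon_q$, and $\E[Z\hat U_F]=(c\cdot u_F)(1-\varepsilon_q)$. If $A$ is a face, these variables are independent, and the estimate $\sum_{F\subseteq A}\sqrt{x_F}\,\hat U_F$ shows that $g_A\ge(1-\varepsilon_q)x[A]$. Otherwise, the estimate $\hat U_A$ shows the same inequality. Apply Proposition~\ref{prop:code} with this single test channel, $e_T=0$, and $d_A(\lambda)=\lambda-(1-\varepsilon_q)(\lambda-D_0)x[A]$.
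\end{IEEEproof}

\subsection{High-Resolution Limit}
Call $\T$ \emph{balanced} if there are $r_i>0$ with $\sum_{i\in T}r_i=1$ for all $T\in\T$. This is exactly the condition that positive rates can satisfy \eqref{eq:noexcess} with a common distortion. It holds, for example, when all members of $\T$ have the same size.

\begin{corollary}[The exact region]\label{cor:limit}
Let $\T$ be balanced. Consider the distortion vectors achievable with no excess rate on $\T$. Their limit points as $\min_iR_i\to\infty$ are exactly the vectors $(D_A)$ that vanish on $\T$ and satisfy \eqref{eq:outer} for some $x\in\THB(G_\T)$.
\end{corollary}
\begin{IEEEproof}
Necessity follows from \eqref{eq:noexcess}, part (a), and compactness of the theta body. For sufficiency, take $R_i=r_iR(D_0)$ in part (b), and let $D_0\to0$ with $q\to\infty$ slowly enough. Distortions outside $\T$ may always be increased.
\end{IEEEproof}

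In particular, the limiting region depends on the spectrum only through $\sigma^2$.

\begin{corollary}[Operational meaning of $\vartheta$]\label{cor:graph}
Let $\T$ be the edge set of a graph $G$ without isolated vertices. In the limit of Corollary~\ref{cor:limit}, the individual distortions $(D_i)$ are achievable if and only if $D_i\ge\sigma^2(1-x_i)$ for all $i$ and some $x\in\THB(G)$. Consequently,
\[
\min\max_iD_i=\sigma^2\Big(1-\frac1{\vartheta(\bar G)}\Big),\qquad
\min\sum_iD_i=\sigma^2\big(K-\vartheta(G)\big).
\]
\end{corollary}
\begin{IEEEproof}
The singletons induce the graph $G$ in $G_\T$. A point of $\THB(G_\T)$ therefore restricts to a point of $\THB(G)$, and a point of $\THB(G)$ extends by zeros. Use Theorem~\ref{thm:main} with equal rates, and then \eqref{eq:theta}.
\end{IEEEproof}

\subsection{Examples}
\subsubsection{The pentagon}
Let $K=5$, and require that cyclically consecutive pairs have no excess rate. Since $\vartheta=\sqrt5$ for the pentagon and for its complement, the best common individual distortion is $(1-1/\sqrt5)\sigma^2\approx0.553\,\sigma^2$. The test channel is Lov\'asz's umbrella,
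\[
U_i=5^{-1/4}Z+\sqrt{1-5^{-1/2}}\,\Big(\xi_1\cos\frac{4\pi i}5+\xi_2\sin\frac{4\pi i}5\Big),
\]
with $Z,\xi_1,\xi_2$ independent and standard Gaussian. In the language of \cite{oz,okz}, the signal is oversampled by five, and all the noise is placed at the frequency $4\pi/5$.

For comparison, suppose that each source sample is copied into a set of pairwise nonadjacent descriptions, and that the remaining rate carries parity bits. The common energy fraction is then at most $\alpha(G)/K$, where $\alpha(G)$ is the independence number. For the pentagon this gives distortion $0.6\,\sigma^2$. For a uniformly random graph, $\alpha(G)=O(\log K)$ and $\vartheta(\bar G)=O(\sqrt K)$ with high probability \cite{juhasz}. The optimal code then recovers more energy by a factor of order at least $\sqrt K/\log K$.

\subsubsection{Any $k$ out of $K$}
Let $\T$ consist of all sets of size $k$. The case $(K,k)=(3,2)$ is the problem of \cite{tianchen}.

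\begin{corollary}[Symmetric receivers]\label{cor:sym}
If there is no excess rate on $\T$, then for each $1\le j<k$ the average of $D_A$ over $|A|=j$ is at least $\sigma^2(1-j/K)$. At high resolution, these values are approached simultaneously at all receivers with fewer than $k$ descriptions.
\end{corollary}
\begin{IEEEproof}
Take $x$ and $w_F$ from part (a), and fix $C$ with $|C|=j-1$. Consider the vector $\sum_{\emptyset\ne F\subseteq C}w_F$ and, for each $i\notin C$, the vector $\sum_{F\subseteq C}w_{F\cup\{i\}}$. They are mutually orthogonal because $j+1\le k$. Each of them, say $v$, satisfies $c\cdot v=|v|^2$. By Bessel's inequality their squared norms sum to at most one.

Let $y_j$ be the average of $x[A]$ over $|A|=j$, with $y_0=0$. Averaging over $C$ gives
\[
y_j+(K-j)(y_j-y_{j-1})\le1 .
\]
As a function of $j\le k$, $y_j$ is a nonnegative combination of the functions $\binom js$ with $s\ge1$. Hence $y_j-y_{j-1}\ge y_j/j$, and so $y_j\le j/K$. For achievability, use $K$ mutually orthogonal vectors with $x_{\{i\}}=1/K$, and put all other $x_F=0$.
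\end{IEEEproof}

\section{Pairs of Descriptions with Excess Rate}\label{sec:excess}
Let $G$ be a graph with at least one edge. Let $R_G(D_0,D_1)$ be the infimum of the common description rates achievable with distortion $D_0$ at each edge and $D_1$ at each vertex. The complete graph gives the symmetric $K$-description problem with individual and pairwise receivers, and it has $\chi_v=K$. Put
\[
\nu=\frac{\chi_v}{\chi_v-1}\in(1,2],\qquad \beta=\frac{1+2\nu+\sqrt{1+4\nu}}2 .
\]

\begin{theorem}[Vector-coloring form of the MD rate]\label{thm:excess}
For all $D_0,D_1>0$,
\begin{equation}\label{eq:lower}
R_G(D_0,D_1)\ge\frac14\log\frac{P_e^2}{\beta D_0D_1}.
\end{equation}
For fixed $D_1$ and $D_0\to0$,
\begin{equation}\label{eq:upper}
R_G(D_0,D_1)\le\frac14\log\frac{P_e^2}{2\nu D_0D_1}+\frac12\log\Big(1+\frac{D_1}{s_{\min}}\Big)+o(1).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:excess}.
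\end{IEEEproof}

Let first $D_0\to0$ and then $D_1\to0$. The bounds differ in the limit by $\frac14\log_2(\beta/2\nu)$ bits. This is decreasing in $\nu$, so it is less than $\frac14\log_2\frac{3+\sqrt5}4<0.098$.

For a bipartite graph $\beta=2\nu=4$, and both bounds equal Ozarow's high-resolution rate. Every other graph has $\chi_v>2$, since $\chi_v=2$ forces $z_j=-z_i$ on each edge. Then $\beta<4$. Thus, at high resolution, \emph{all edges can operate at Ozarow's rate if and only if the graph is bipartite}.

For the triangle, $2\nu=3$ and $\beta=(4+\sqrt7)/2\approx3.32$, a gap of less than $0.037$ bit. Ozarow's bound for a single pair has $4$ in place of $\beta$, which would leave $0.104$ bit.

The converse rests on the following lemma. It says that a correlated copy of an arbitrary random vector needs no more mutual information than in the Gaussian case. Couplings with an information constraint are studied in \cite{bwo}.

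\begin{lemma}[Resampling]\label{lem:resample}
Let $M$ and $V$ be functions of $X$, with $M$ finitely valued and $V\in\mathbb R^n$ square integrable. Let $0<r<1$. There is a random variable $Y$ such that, if $X'$ is a conditionally independent copy of $X$ given $(M,Y)$, then
\[
\big\|\E[V|M,Y]\big\|^2\ge r\|V\|^2,\qquad I(X;X'|M)\le\frac n2\log\frac1{1-r^2}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:resample}.
\end{IEEEproof}

\section{Conclusions and Discussion}\label{sec:concl}
For any number of descriptions and any balanced family of receivers without excess rate, the high-resolution distortion region of a stationary Gaussian source is given by a theta body. The absence of excess rate forces certain components of the source to be orthogonal, and it imposes no other restriction. Splitting the source among the descriptions is optimal in this limit for symmetric families, but it can be far from optimal for others.

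Two questions remain open. At a fixed resolution, the entropies of the labels are limited by the description rates, and the bounds \eqref{eq:outer} and \eqref{eq:inner} do not meet. With excess rate, the high-resolution constant of a nonbipartite graph is located only between $2\nu$ and $\beta$.

\appendices
\section{Proof of Proposition~\ref{prop:code}}\label{app:code}
We use the likelihood encoder \cite{scp}. Work in the Karhunen--Lo\`eve basis, in which the source components are independent with variances $\lambda_t$. Fix $\delta>0$.

\emph{Codebook.} There are $L=\lceil e^{n(R(D_0)+\delta)}\rceil$ indices $m$. Independently for all $m$ and $t\le n$, draw $(Z_t(m),W_{1,t}(m),\dots,W_{K,t}(m))$ from the test channel assigned to $\lambda_t$. The fine codeword is $V_t(m)=\sqrt{\lambda_t-D_0}\,Z_t(m)$. Let $H_A$ be the entropy of the label sequence $W_A(m)=(W_{i,t}(m))_{i\in A,\,t\le n}$. Then $H_i\le nR_i$. For every $i$ and $m$, also draw an independent uniform bin index with $\lceil e^{nR_i-H_i+3n\delta}\rceil$ possible values.

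Description $i$ of index $m$ consists of its $i$th bin index and the sequence $W_i(m)$. The sequence is replaced by an erasure symbol if its probability is below $e^{-H_i-n\delta}$. The description takes at most $4e^{n(R_i+4\delta)}$ values.

\emph{Decoders.} A receiver $T\in\T$ looks for a unique index with the received descriptions and outputs its fine codeword. Any other receiver $A$ outputs $\sqrt{\lambda_t-D_0}\,\E[Z|W_A=W_{A,t}(m)]$ in component $t$, using the channel assigned to $\lambda_t$. A decoder that fails outputs zero.

\emph{An ideal experiment.} Choose $m$ uniformly and let $\tilde X=V(m)+\sqrt{D_0}\,\xi$, with $\xi$ an independent standard Gaussian vector. Probabilities include the random codebook. There are finitely many test channels, so Chebyshev's inequality and Szeg\H{o}'s theorem show that the following hold with probability tending to one.
\begin{itemize}
\item No sequence of index $m$ is erased, and $W_T(m)$ has probability at most $e^{-H_T+n\delta}$ for each $T\in\T$.
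\item The squared error per sample between $\tilde X$ and $V(m)$ is at most $D_0+\delta$.
\item The squared error per sample at each $A\notin\T$ is at most $\bar d_A+\delta$. Indeed, its mean in component $t$ is $D_0+(\lambda_t-D_0)(1-g_A)\le d_A(\lambda_t)$.
\end{itemize}
On the first event, the probability that another index has the same descriptions on $T$ is at most
\[
L\,e^{-H_T+n\delta}\prod_{i\in T}e^{-nR_i+H_i-3n\delta}\le e^{-n\delta+o(n)} .
\]
Here we used $\sum_{i\in T}H_i-H_T\le n\bar e_T+o(n)$ and the rate hypothesis. Thus, with probability tending to one, every receiver reproduces $\tilde X$ within $\delta$ of its target distortion.

\emph{The actual source.} The soft-covering lemma \cite[Sec.~VII]{cuff} concerns $L$ independent random codewords passed through a channel. For every $\tau$, it bounds the expected total variation between the induced output law and the mean output law by
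\[
\Pr\{\imath>\tau\}+\tfrac12\sqrt{e^\tau/L},
\]
where $\imath$ is the information density. Here the mean output law is that of $X$. The density $\imath$ is a sum of independent terms with means $\frac12\log(\lambda_t/D_0)$ and variances at most one. With $\tau=n(R(D_0)+\delta/2)$, the bound tends to zero.

Encode $X$ by drawing $m$ from its posterior in the ideal experiment. The ideal and actual joint laws then differ by $o(1)$ in total variation. Hence, for some fixed codebook, with probability tending to one there is an index for which all receivers are within $\delta$ of their targets. A deterministic encoder chooses the first such index, or any index if there is none.

Finally, project every output onto the ball of radius $\sqrt{2n\sigma^2}$. This does not increase the error when $X$ lies in that ball, which happens with probability tending to one. The error per sample is always at most $2|X|^2/n+4\sigma^2$, which has a bounded second moment. The exceptional events therefore contribute $o(1)$ to the expected distortions. Let $\delta\to0$.\hfill\IEEEQED

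\section{Proof of Lemma~\ref{lem:orth}}\label{app:orth}
We give all receivers a weak Gaussian observation of the source. It plays the role of Ahlswede's wringing \cite{ahlswede}. Weak side information is also used to stabilize posteriors in statistical inference \cite{montanari}.

\subsection{An Estimation Inequality}
Let $X'\in\mathbb R^n$ be square integrable and jointly distributed with $U$ and $J$. Let $Y'=\sqrt\tau X'+\xi'$, where $\xi'$ is an independent standard Gaussian vector. The I-MMSE identity \cite{gsv} states that
\[
I(X';Y'|U)=\frac n2\int_0^\tau\mmse(X'|U,\sqrt sX'+\xi')\,ds .
\]
The integrand is nonincreasing in $s$. Applying the identity given $U$, and then given $(U,J)$, we obtain
\begin{align}
\frac{n\tau}2\mmse(X'|U,Y')&\le I(X';Y'|U)\le I(X';J|U)+I(X';Y'|U,J)\notag\\
&\le I(X';J|U)+\frac{n\tau}2\mmse(X'|U,J).\label{eq:est}
\end{align}

\subsection{Approximate Orthogonality}
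Take a sequence of codes as in Theorem~\ref{thm:main}(a), and let $\Delta_A=\sum_{i\in A}H(M_i)-H(M_A)$. This set function is nonnegative and nondecreasing. By \eqref{eq:slb} and \eqref{eq:noexcess}, $\Delta_T\le n\delta_n$ for all $T\in\T$, where $\delta_n\to0$. Suppose that $A\cup B$ is a face, and put $C=A\cap B$. Then
\[
I(M_A;M_B|M_C)=\Delta_{A\cup B}+\Delta_C-\Delta_A-\Delta_B\le n\delta_n .
\]

Let $Y=\sqrt\gamma X+\xi$, with $\xi$ an independent standard Gaussian vector. Since $I(M_A;Y|M_B)\le I(X;Y)\le n\gamma\sigma^2/2$, the chain rule gives
\begin{equation}\label{eq:cmi}
I(M_A;M_B|M_C,Y)\le n\big(\delta_n+\gamma\sigma^2/2\big).
\end{equation}
For any set $E$, put $a_E=\E[X|M_E,Y]$ and $m_E(\gamma)=\|X-a_E\|^2$.

Draw $X'$ from the conditional law of $X$ given $(M_B,Y)$, conditionally independently of everything else. Let $U=(M_C,Y)$ and $J=M_A$. Then $(X',U)$ has the same law as $(X,U)$. Independent Gaussian observations add their signal-to-noise ratios, so
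\[
\E[X'|U]=a_C,\qquad \mmse(X'|U)=m_C(\gamma),\qquad \mmse(X'|U,Y')=m_C(\gamma+\tau).
\]
Also, $b:=\E[X'|U,J]=\E[a_B|M_A,Y]$. By data processing, $I(X';J|U)$ is at most the right side of \eqref{eq:cmi}. Inequality \eqref{eq:est} now yields
\[
\|b-a_C\|^2=\mmse(X'|U)-\mmse(X'|U,J)\le m_C(\gamma)-m_C(\gamma+\tau)+\frac{2\delta_n+\gamma\sigma^2}\tau .
\]
We have $\ip{a_A}{a_B}=\ip{a_A}b$, $\ip{a_A}{a_C}=\|a_C\|^2$ and $\|a_A\|\le\sigma$. Taking $\gamma=\tau^2$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:approx}
\big(\ip{a_A}{a_B}-\|a_C\|^2\big)^2\le\sigma^2\Big(m_C(\tau^2)-m_C(\tau^2+\tau)+\frac{2\delta_n}\tau+\sigma^2\tau\Big).
\end{equation}

\subsection{Passing to the Limit}
Choose a subsequence of block lengths along which the Gram matrix of $X$ and all the $a_E$ converges for every rational $\gamma>0$. The limit of $m_C(\gamma)$ is bounded and nonincreasing in $\gamma$, so it converges as $\gamma\downarrow0$. Hence the right side of \eqref{eq:approx} tends to zero if first $n\to\infty$ and then $\tau\downarrow0$ through rational values.

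Along a further sequence of $\tau$, the limiting Gram matrices converge to a positive semidefinite matrix. Divide it by $\sigma^2$, and let $c$ and $\alpha_E$ be vectors with this Gram matrix. Then $|c|=1$, and \eqref{eq:approx} gives \eqref{eq:l2}. The relation
\[
\ip X{a_A}=\|a_A\|^2\ge\sigma^2-\mmse(X|M_A)
\]
gives \eqref{eq:l1}. Finally, $\|a_\emptyset\|^2=\frac1n\sum_t\gamma\lambda_t^2/(1+\gamma\lambda_t)\le\gamma s_{\max}^2$, so $\alpha_\emptyset=0$.\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:resample}}\label{app:resample}
Let $V_0=V-\E[V|M]$ and $d=\|V_0\|^2$. If $d=0$, take $Y$ constant. Otherwise let $Y=\sqrt s\,V_0+\xi$, with $\xi$ an independent standard Gaussian vector.

The quantity $\|\E[V_0|M,Y]\|^2$ is continuous in $s$. Indeed, Bayes' formula gives pointwise continuity, and the squared norms of conditional expectations of $V_0$ are uniformly integrable. The quantity vanishes at $s=0$ and tends to $d$ as $s\to\infty$. Choose $s$ so that it equals $rd$. Then
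\[
\|\E[V|M,Y]\|^2=\|\E[V|M]\|^2+rd\ge r\|V\|^2 .
\]

The triple $(X',M,Y)$ has the law of $(X,M,Y)$. In particular, $M$ is also a function of $X'$. Since $X$ and $X'$ are independent given $(M,Y)$,
\begin{align*}
I(X;X'|M)&=I(X;Y|M)-I(X;Y|M,X')\\
&=h(Y|M)+h(Y|X,X')-2h(\xi).
\end{align*}
Put $u=sd$ and $k=(1-r)/(1+r)$. Since $\|Y\|^2=1+u$, we have $h(Y|M)-h(\xi)\le\frac n2\log(1+u)$.

Let $V_0'$ be $V_0$ evaluated at $X'$. Then $\ip{V_0}{V_0'}=rd$ and $\ip Y{V_0}=\ip Y{V_0'}=\sqrt s\,d$. The best multiple of $V_0+V_0'$ therefore estimates $Y$ with error $1+u-2u/(1+r)=1-ku$. Hence $h(Y|X,X')-h(\xi)\le\frac n2\log(1-ku)$. To conclude, note that
\[
(1+u)(1-ku)\le\frac{(1+k)^2}{4k}=\frac1{1-r^2}.
\]
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:excess}}\label{app:excess}
\subsection{Lower Bound}
Take an optimal $\Omega$ in \eqref{eq:hoffman}. Restrict it to a connected component of its support on which $\lambda_{\max}$ is attained, and let $p$ be the positive unit Perron vector there. Put
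\[
\pi_i=p_i^2,\qquad P_{ij}=\frac{\Omega_{ij}p_j}{\lambda_{\max}p_i}.
\]
Then $P$ is a Markov matrix supported on edges and reversible with respect to $\pi$. Its eigenvalues are at least $-1/(\chi_v-1)$. Thus $I-P$ is self-adjoint on $L^2(\pi)$, with spectrum in $[0,\nu]$.

Consider a code of rate $R$ with distortions at most $D_0$ and $D_1$. The $o(1)$ terms in the definition of achievability do not affect the final bound. Define
\[
\hat X_i=\E[X|M_i],\quad N_i=X-\hat X_i,\quad B_i=\sum_jP_{ij}(N_i-N_j),\quad V_i^\pm=\frac{\nu N_i\pm B_i}{2\nu}.
\]
The operator $(\nu I+I-P)/(2\nu)$ is a contraction on $L^2(\pi)$, so
\begin{equation}\label{eq:contr}
\sum_i\pi_i\|V_i^+\|^2\le\sum_i\pi_i\|N_i\|^2\le D_1 .
\end{equation}

Let $r=\nu/\beta$. For each $i$, apply Lemma~\ref{lem:resample} to $M_i$ and $V_i^+$, obtaining $Y_i$ and $X_i'$. Let $\Pi_i$ denote conditional expectation given $(M_i,Y_i)$, and let $N_i'=X_i'-\hat X_i$. Then $\|N_i'\|=\|N_i\|$ and $\ip{N_i'}{B_i}=\ip{\Pi_iN_i}{\Pi_iB_i}$. Since $N_i=V_i^++V_i^-$ and $B_i=\nu(V_i^+-V_i^-)$,
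\begin{align*}
\ip{N_i-N_i'}{B_i}&=\nu\big(\|V_i^+\|^2-\|\Pi_iV_i^+\|^2\big)-\nu\big(\|V_i^-\|^2-\|\Pi_iV_i^-\|^2\big)\\
&\le\nu(1-r)\|V_i^+\|^2 .
\end{align*}
Now $X_i'-\hat X_j=N_i'-(N_i-N_j)$. By reversibility, $\sum_{i,j}\pi_iP_{ij}\|N_i-N_j\|^2=2\sum_i\pi_i\ip{N_i}{B_i}$. Expanding the square and using \eqref{eq:contr}, we get
\begin{align}
\sum_{i,j}\pi_iP_{ij}\|X_i'-\hat X_j\|^2&=\sum_i\pi_i\big(\|N_i\|^2+2\ip{N_i-N_i'}{B_i}\big)\notag\\
&\le\big(1+2\nu(1-r)\big)D_1=\beta(1-r^2)D_1 .\label{eq:dist}
\end{align}
The last equality follows from $\beta^2-(1+2\nu)\beta+\nu^2=0$.

The vector $X_i'$ has the law of the source, so \eqref{eq:slb} applies to it. By the chain rule, and because $M_j$ is a function of $X$,
\[
I(M_i;M_j)\ge I(X_i';M_j)-I(X_i';X|M_i)\ge\frac n2\log\frac{P_e(1-r^2)}{\|X_i'-\hat X_j\|^2}.
\]
Average with the weights $\pi_iP_{ij}$. By Jensen's inequality and \eqref{eq:dist}, some edge has $I(M_i;M_j)\ge\frac n2\log\frac{P_e}{\beta D_1}$. For that edge,
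\[
2nR\ge H(M_i,M_j)+I(M_i;M_j)\ge\frac n2\log\frac{P_e}{D_0}+\frac n2\log\frac{P_e}{\beta D_1},
\]
which is \eqref{eq:lower}.

\subsection{Upper Bound}
Let $(z_i)$ be an optimal vector coloring, so that $1-z_i\cdot z_j\ge\nu$ on edges. Fix $0<\eta<1/2$. For each $\lambda$ choose $\kappa$, from a finite set, with
\[
(1-2\eta)D_1\le\lambda\kappa\le(1-\eta)D_1 .
\]
Let $U_i=Z+\sqrt\kappa\,z_i\cdot\xi$, where $\xi$ is standard Gaussian and independent of $Z$. The error in estimating $Z$ from $U_i$ is $\kappa/(1+\kappa)<\kappa$. A sufficiently fine finite quantization $W_i$ of $U_i$ therefore has $1-g_{\{i\}}\le\kappa$. For $D_0\le\eta D_1$ it follows that
\[
\lambda-(\lambda-D_0)g_{\{i\}}\le\lambda\kappa+D_0\le D_1 .
\]
On an edge, the correlation coefficient $\rho$ of $U_i$ and $U_j$ satisfies $1-\rho\ge\nu\kappa/(1+\kappa)$ and $1+\rho\ge2/(1+\kappa)$. Hence
\[
\Gamma_{\{i,j\}}\le\frac12\log\frac1{1-\rho^2}\le\frac12\log\frac{\lambda\,(1+D_1/s_{\min})^2}{2\nu(1-2\eta)D_1}=:e(\lambda).
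\]
The test channels do not depend on $D_0$. For small $D_0$, the rate $\frac12(R(D_0)+\bar e)$ thus exceeds every $H(W_i)$, and it is achievable by Proposition~\ref{prop:code}. Letting $D_0\to0$ and then $\eta\to0$ proves \eqref{eq:upper}.\hfill\IEEEQED

\end{document}
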